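\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Distortion and dimension in PL groups]{Distortion and dimension in groups of piecewise linear homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PL(I^n)$ be the group of piecewise linear homeomorphisms of the $n$-cube which fix the boundary pointwise. Calegari and Rolfsen showed that its elements are at most exponentially distorted. In this paper we decide whether distortion actually occurs. We prove that:
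\begin{itemize}
\item $\PL(I^n)$ contains exponentially distorted elements for every $n\geq 2$.
\item For every $n\geq 1$, some finitely presented group embeds in $\PL(I^{n+1})$ but not in $\PL(I^n)$.
\end{itemize}
We also show that volume preserving elements are never distorted in dimension two, and that they can be exponentially distorted in every dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected piecewise linear (PL) manifold with non-empty boundary, and let $\PL(M)$ be the group of PL homeomorphisms of $M$ which fix $\partial M$ pointwise. The basic example is the cube $I^n$. Its group embeds in $\PL(M)$ whenever $\dim M=n$.

The group $\PL(I)$ is well understood. It has no non-abelian free subgroups \cite{BS}, and it has no distortion elements, because every non-trivial element has a fixed point with a one-sided slope different from $1$. Calegari and Rolfsen \cite{CR} studied the higher dimensional groups. They proved that $\PL(I^n)$ is locally indicable and that none of its elements is more than exponentially distorted. This leaves open whether $\PL(I^n)$ contains any distortion element at all. To our knowledge, no example was known for any $n$.

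In this paper we answer this question in every dimension. The examples are flexible enough to show that the subgroups of $\PL(I^n)$ detect $n$.

\textbf{Distortion.} Groups of homeomorphisms and diffeomorphisms contain many distortion elements \cite{CF}. The general constructions use infinite products of maps with shrinking supports, which are not available in the PL category. Our first result shows that the bound of Calegari and Rolfsen is nevertheless attained.

\begin{theorem}\label{t:dist}
Let $n\geq 2$. Then $\PL(I^n)$ contains the group $\R^{n-1}\rtimes\R_{>0}$ of maps $x\mapsto ax+v$. In particular, it contains the Baumslag--Solitar group $BS(1,k)$ for every $k\geq 2$, and it contains exponentially distorted elements.
\end{theorem}

\textbf{Dimension.} Answering a question of Ghys, Hurtado \cite{Hur} proved that the diffeomorphism group of a manifold does not embed in that of a closed manifold of smaller dimension. For $\PL(M)$, the analogous obstruction is already visible on one finitely presented subgroup.

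For $d\geq 2$ fix a free subgroup $F_d<\SL_d(\Z)$ of rank two which is Zariski dense in $\SL_d$. Such a subgroup exists by a theorem of Tits \cite[Theorem 3]{Tits}. Put $G_d=\Z^d\rtimes F_d$.

\begin{theorem}\label{t:dim}
Let $d\geq 2$. The group $G_d$ embeds in $\PL(I^{d+1})$. If $\dim M\leq d$, then every homomorphism $G_d\to\PL(M)$ is trivial on $\Z^d$.
\end{theorem}

\begin{corollary}\label{c:dim}
The group $\PL(I^m)$ embeds in $\PL(I^n)$ if and only if $m\leq n$.
\end{corollary}

The other standard source of distortion, the Heisenberg group, appears one dimension later than $BS(1,2)$.

\begin{theorem}\label{t:nil}
If $\dim M=2$, then every non-trivial element of $\PL(M)$ is undistorted in its centralizer. The group $\PL(I^n)$ contains a non-abelian nilpotent subgroup if and only if $n\geq 3$.
\end{theorem}

\textbf{Volume preserving homeomorphisms.} For diffeomorphisms of surfaces, an invariant area form is a strong obstruction to distortion \cite{Pol,FH}. The same happens in the PL category, but not in higher dimensions. Let $\PL(I^n,\vol)$ be the subgroup of $\PL(I^n)$ preserving the Lebesgue measure.

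\begin{theorem}\label{t:vol}
Every non-trivial element of $\PL(I^2,\vol)$ is undistorted in $\PL(I^2)$. For $n\geq 4$, the group $\PL(I^n,\vol)$ contains exponentially distorted elements.
\end{theorem}

We do not know whether $\PL(I^3,\vol)$ contains a distortion element.

\textbf{On the proofs and the structure of the paper.} A linear map cannot be made compactly supported without destroying the relations it satisfies. Instead of cutting it off, we divide by a homothety. The quotient of a closed half-space without its origin is a compact solid torus, and linear maps fixing the boundary hyperplane act on it by PL homeomorphisms fixing its boundary. This solid torus is half of a classical Hopf manifold, and it embeds in the cube. The obstructions come from derivatives along the boundary of a support, which is also the tool behind the local indicability theorem of \cite{CR}.

Section \ref{s:prelim} fixes terminology. In Section \ref{s:emb} we construct the embeddings, and in Section \ref{s:bdry} we study the derivatives. Theorems \ref{t:dist}, \ref{t:dim} and \ref{t:nil} are proved in Section \ref{s:proofs}, and Theorem \ref{t:vol} in Section \ref{s:vol}.

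\section{Preliminaries}\label{s:prelim}

\subsection{Distortion}
Let $\Gamma$ be a group with a finite generating set and word length $|\cdot|$. For $f\in\Gamma$ the limit of $|f^k|/k$ exists by subadditivity.

An element $f$ of a group $G$ is \textbf{undistorted} in $G$ if this limit is positive for every finitely generated subgroup $\Gamma<G$ containing $f$. An element of infinite order is \textbf{distorted} otherwise. It is \textbf{exponentially distorted} if $|f^k|=O(\log k)$ in some such $\Gamma$.

For example, suppose $f$ has infinite order and $gfg^{-1}=f^2$. Writing $k$ in base $2$ shows that $|f^k|=O(\log k)$ in $\langle f,g\rangle$.

\subsection{PL maps}
We refer to \cite{RS} for basic PL topology. We regard $M$ as a polyhedron in some $\R^N$. A map $M\to M$ is PL if it is affine, as a map to $\R^N$, on each simplex of some finite triangulation. Being PL is a local property.

We use the following observation twice. Let $g\colon\R^m\to\R^m$ be continuous and affine on each of finitely many polyhedral pieces. If all linear parts of $g-\mathrm{id}$ have norm less than $1$, then $g$ is a PL homeomorphism, by the contraction principle.

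\begin{lemma}\label{l:cutoff}
Let $A\in\GL^+_m(\R)$ and let $C\subset\R^m$ be compact. There is a compactly supported PL homeomorphism of $\R^m$ which equals $A$ on $C$.
\end{lemma}

\begin{proof}
Triangulate a large cube so that a small cube around $0$ is a subcomplex. Apply $A$ to the vertices of the small cube, fix the other vertices, extend affinely, and use the identity outside the large cube. If $A$ is close to the identity, this is a homeomorphism equal to $A$ near $0$.

Every neighborhood of the identity generates $\GL^+_m(\R)$. Hence every $A$ agrees near $0$ with a compactly supported PL homeomorphism. Now conjugate by a homothety.
\end{proof}

\section{Definition of the embeddings}\label{s:emb}

In this section $n=d+1\geq 2$, and points of $\R^n$ are written as $z=(x,t)$ with $x\in\R^d$ and $t\in\R$.

\subsection{Conical homeomorphisms}
Let $S=\{\|z\|_1=1\}$ be the boundary of the cross-polytope. Subdivide its standard triangulation so that some $(n-1)$-simplex $\tau$ lies in $\{t<0\}$. Let $K$ be the closure of $S\setminus\tau$. It is a PL ball of dimension $n-1$. For $B\subset S$ put $cB=\{ru : u\in B,\ r>0\}$.

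A homeomorphism of $\R^n$ is \textbf{conical} if it is linear on each cone of some finite decomposition of $\R^n$ into polyhedral cones with vertex $0$. Let $\mathcal C$ be the group of conical homeomorphisms which fix $c\tau$ pointwise.

\begin{lemma}\label{l:hopf}
The group $\mathcal C$ embeds in $\PL(I^n)$.
\end{lemma}

\begin{proof}
The homothety $z\mapsto 2z$ acts freely and properly on $cK$. The quotient $Y$ is a compact PL manifold whose boundary is the image of $c(\partial K)\subset c\tau$.

Elements of $\mathcal C$ preserve $cK$ and commute with the homothety. They therefore induce PL homeomorphisms of $Y$ fixing $\partial Y$, and we get a homomorphism $\mathcal C\to\PL(Y)$. If $g$ is in its kernel, then $g(z)=2^{j(z)}z$ on $cK$, where $j$ is a continuous integer-valued function. The set $cK$ is connected and $j=0$ on $c(\partial K)$. Hence $g$ is the identity.

It remains to embed $Y$ in the cube. For a simplex $\sigma$ of $K$, the set $\{ru : u\in\sigma,\ 1\leq r\leq 2\}$ is a convex polytope with the same face lattice as $\sigma\times[1,2]$. Passing to barycentric subdivisions, we obtain a PL homeomorphism
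$$\{ru : u\in K,\ 1\leq r\leq 2\}\longrightarrow K\times[1,2]$$
which sends $u$ to $(u,1)$ and $2u$ to $(u,2)$ for every $u\in K$. Thus $Y$ is PL homeomorphic to $K\times S^1$.

This is the product of a planar annulus and an $(n-2)$-cube, so it PL embeds in the interior of $I^n$. Extension by the identity gives an embedding $\PL(Y)\to\PL(I^n)$.
\end{proof}

\subsection{Transvections}
For $v\in\R^d$ and $a>0$, let $T_v$ and $D_a$ be the identity on $\{t\leq 0\}$, and put
$$T_v(x,t)=(x+tv,\,t),\qquad D_a(x,t)=(x,\,t/a)\qquad\text{for } t\geq 0.$$
These maps belong to $\mathcal C$ and satisfy
\begin{equation}\label{e:rel}
T_vT_w=T_{v+w},\qquad D_aD_b=D_{ab},\qquad D_aT_vD_a^{-1}=T_{av}.
\end{equation}

Other linear maps of $\R^d$ do not fix the hyperplane $\{t=0\}$, but they can still be used to conjugate the maps $T_v$.

\begin{lemma}\label{l:gA}
For every $A\in\GL_d^+(\R)$ there is $g_A\in\mathcal C$ with $g_A(x,t)=(Ax,t)$ for $t\geq 0$. Any such element satisfies $g_AT_vg_A^{-1}=T_{Av}$.
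\end{lemma}

\begin{proof}
The matrices for which $g_A$ exists form a subgroup, so we may assume that $A$ is close to the identity. On a vertex $(x,t)$ of $S$ put $g_A(x,t)=(Ax,t)$ if $t\geq 0$, and $g_A(x,t)=(x,t)$ if $t<0$. Extend linearly over the cone on each simplex.

Every simplex of $S$ lies in $\{t\geq0\}$ or in $\{t\leq 0\}$. Hence $g_A$ has the required form on $\{t\geq 0\}$. It fixes $c\tau$, since all vertices of $\tau$ lie in $\{t<0\}$. Its linear parts are close to the identity, so it is a homeomorphism.

Any such $g_A$ preserves both half-spaces. On the lower one, both sides of the last identity are trivial. On the upper one, the identity is an equality of linear maps.
\end{proof}

\begin{corollary}\label{c:free}
Let $F<\GL_d^+(\R)$ be a free subgroup, possibly cyclic. Then $\R^d\rtimes F$ embeds in $\PL(I^{d+1})$.
\end{corollary}

\begin{proof}
Send $v$ to $T_v$, and send each element $A$ of a free basis of $F$ to $g_A$. By Lemma \ref{l:gA} this defines a homomorphism $\R^d\rtimes F\to\mathcal C$. The image of $(v,A)$ acts on $\{t\geq 0\}$ by $(x,t)\mapsto(Ax+tv,t)$, so the homomorphism is injective. Now apply Lemma \ref{l:hopf}.
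\end{proof}

\section{Restriction to the boundary of a support}\label{s:bdry}

Let $\dim M=n$. Let $\Gamma<\PL(M)$ be countable, and let $V$ be a non-trivial finitely generated normal subgroup of $\Gamma$. Denote by $\Omega$ the closure of the set of points moved by $V$. This set is $\Gamma$-invariant.

We call $p\in\Omega$ \textbf{regular} if the following two conditions hold.
\begin{itemize}
\item Near $p$, the set $\Omega$ coincides with $p+E_p^+$, where $E_p^+$ is a closed linear half-space in an $n$-dimensional subspace $E_p\subset\R^N$.
\item Every $g\in\Gamma$ is affine on some neighborhood of $p$ in $\Omega$.
\end{itemize}
The set of regular points is $\Gamma$-invariant. At a regular point we have the derivatives $d_pg\colon E_p\to E_{g(p)}$, and they satisfy the chain rule.

For a fixed $g$, only finitely many linear maps occur as $d_pg$. Indeed, each of them is the linear part of $g$ on an $n$-simplex of a fixed triangulation.

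\begin{lemma}\label{l:reg}
Regular points exist. Let $p$ be a regular point. Then every $v\in V$ fixes $p$, and $d_pv$ preserves $E_p^+$ and fixes the hyperplane $\partial E_p^+$ pointwise. The homomorphism $d_p\colon V\to\GL(E_p)$ is non-trivial.
\end{lemma}

\begin{proof}
Triangulate $M$ so that the generators of $V$ are affine on each simplex. Then $\Omega$ is the union of those $n$-simplices on which some generator is not the identity.

Some $(n-1)$-simplex $\tau$ is a face of exactly one $n$-simplex of $\Omega$. Otherwise $\Omega=M$, because the dual graph of the triangulation is connected, and then any $(n-1)$-simplex of $\partial M$ gives a contradiction.

For $g\in\Gamma$, choose a subdivision on which $g$ is simplexwise affine. If $p$ is an interior point of $\tau$ outside the $(n-2)$-skeleton of this subdivision, then $g$ is affine on a neighborhood of $p$ in $\Omega$. Countably many polyhedra of dimension at most $n-2$ cannot cover the interior of $\tau$. Hence regular points exist.

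Let $p$ be regular. A point of $p+\partial E_p^+$ close to $p$ has no neighborhood in $\Omega$ homeomorphic to $\R^n$. It therefore lies in $\partial M$ or in the closure of $M\setminus\Omega$, and in both cases it is fixed by $V$. This gives the assertions about $d_pv$.

Finally, if $d_p$ were trivial on the generators, then $V$ would fix a neighborhood of $p$ in $\Omega$. This is impossible, since the points moved by $V$ are dense in $\Omega$.
\end{proof}

Let $\mathfrak a_p$ be the space of endomorphisms of $E_p$ which vanish on $\partial E_p^+$. It has dimension $n$, and it contains non-commuting elements if $n\geq 2$.

By Lemma \ref{l:reg}, for $v\in V$ we have $d_pv=1+\xi$ with $\xi\in\mathfrak a_p$ and $a=\det d_pv>0$. Since $\xi^2=(a-1)\xi$, the principal logarithm is
\begin{equation}\label{e:log}
\log d_pv=\frac{\log a}{a-1}\,\xi\in\mathfrak a_p,
\end{equation}
where the coefficient is $1$ if $a=1$. In particular, commuting elements of $V$ have commuting logarithms, and $\log d_p$ is additive on abelian subgroups of $V$.

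\section{Proofs of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:dist}]
By \eqref{e:rel}, the map $(v,a)\mapsto T_vD_a$ is a homomorphism from $\R^{n-1}\rtimes\R_{>0}$ to $\mathcal C$. It is visibly injective. By Lemma \ref{l:hopf}, this group embeds in $\PL(I^n)$.

For $v\neq0$, the elements $T_v$ and $D_k$ generate a copy of $BS(1,k)$. The relation $D_2T_vD_2^{-1}=T_v^2$ shows that $T_v$ is exponentially distorted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
The embedding is given by Corollary \ref{c:free}.

Let $n=\dim M\leq d$, and suppose that $\phi\colon G_d\to\PL(M)$ is non-trivial on $\Z^d$. We apply Section \ref{s:bdry} to $\Gamma=\phi(G_d)$ and $V=\phi(\Z^d)$. For a regular point $p$, the homomorphism $v\mapsto\log d_p\phi(v)$ extends to a linear map
$$L_p\colon\R^d\to\mathfrak a_p.$$
By Lemma \ref{l:reg} and \eqref{e:log}, the map $L_p$ is non-zero.

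The image of $L_p$ consists of commuting endomorphisms. Its dimension is therefore at most $n-1$ if $n\geq 2$, and at most $1$ if $n=1$. In both cases this is less than $d$. Thus $K_p=\ker L_p$ is a proper non-zero subspace of $\R^d$.

The map $L_p$ is determined by the derivatives at $p$ of the images of the $d$ generators of $\Z^d$. Hence only finitely many subspaces occur as $K_p$.

Let $A\in F_d$ and $g=\phi(A)$. The chain rule gives
$$L_{g(p)}(Av)=d_pg\circ L_p(v)\circ(d_pg)^{-1},$$
so $K_{g(p)}=AK_p$. It follows that a finite index subgroup of $F_d$ preserves $K_p$. This subgroup is Zariski dense, because $\SL_d$ is connected. Hence $\SL_d(\R)$ preserves $K_p$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dim}]
The suspension of $I^m$ is a PL ball of dimension $m+1$, so suspending homeomorphisms embeds $\PL(I^m)$ in $\PL(I^{m+1})$.

Suppose that $m>n$. If $m\geq 3$, then $G_{m-1}$ embeds in $\PL(I^m)$ but not in $\PL(I^n)$. If $m=2$, then $BS(1,2)$ embeds in $\PL(I^2)$. It does not embed in $\PL(I)$, which has no distortion elements.
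\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nil}]
Let $\dim M=2$ and $f\neq 1$. Let $\Gamma$ be a finitely generated subgroup of the centralizer of $f$ which contains $f$. We apply Section \ref{s:bdry} with $V=\langle f\rangle$. Fix a regular point $p$. Then $d_pf\neq 1$, and its eigenvalues are $1$ and some $a>0$.

Suppose that $a\neq1$. Then the norm of $d_pf^k$ or of its inverse grows exponentially in $k$. By the chain rule, the norms of $d_pg$ and of its inverse are at most $C^{|g|}$ for $g\in\Gamma$ and a constant $C$. Hence $|f^k|$ grows linearly.

Suppose that $a=1$. For every $q$ in the orbit $\Gamma p$, the map $d_qf$ is conjugate to $d_pf$, since $f$ is central. Hence there is an isomorphism $\beta_q\colon\R^2\to E_q$ with
$$\beta_q^{-1}\circ d_qf\circ\beta_q=U:=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
We choose $\beta_q$ to depend only on the linear map $d_qf$, so that only finitely many $\beta_q$ occur.

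For $g\in\Gamma$, the matrix $\beta_{g(q)}^{-1}\circ d_qg\circ\beta_q$ commutes with $U$. It is therefore a non-zero scalar multiple of
$$\begin{pmatrix}1&s(g,q)\\0&1\end{pmatrix}$$
for a unique real number $s(g,q)$. The chain rule gives the cocycle identity
$$s(gh,q)=s(g,h(q))+s(h,q).$$
For each $g$, the function $s(g,\cdot)$ takes finitely many values. Hence $|s(g,p)|\leq C|g|$ for a constant $C$. Since $s(f^k,p)=k$, the length $|f^k|$ again grows linearly. This proves the first assertion.

A non-abelian nilpotent group contains elements $g,h$ such that $f=[g,h]$ is non-trivial and central. Then $f^{k^2}=[g^k,h^k]$, so $|f^{k^2}|=O(k)$ in $\langle g,h\rangle$. By the first assertion, no such group lies in $\PL(I^2)$, and hence none lies in $\PL(I)$.

On the other hand, the integral Heisenberg group $\Z^2\rtimes\langle U\rangle$ embeds in $\PL(I^3)$ by Corollary \ref{c:free}. It therefore embeds in $\PL(I^n)$ for all $n\geq 3$.
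\end{proof}

\begin{remark}
The pair $(G_2,\Z^2)$ has relative property (T) \cite{Bur}. Thus, for $n\geq 3$, the locally indicable group $\PL(I^n)$ has finitely presented subgroups without the Haagerup property.
\end{remark}

\section{Volume preserving homeomorphisms}\label{s:vol}

In this section we prove the two parts of Theorem \ref{t:vol}.

\subsection{Dimension two}
We use the linking cocycle of pairs of points, as in \cite{GG}. Extend $g\in\PL(I^2)$ by the identity to the plane $\mathbb C$. For $x\neq y$ put $u(x,y)=(x-y)/|x-y|$.

The circle-valued function $u(g(x),g(y))/u(x,y)$ equals $1$ on pairs of points outside the square. These pairs form a connected set which carries the fundamental group of the configuration space. Hence there is a unique continuous real function $\lambda_g$ which vanishes on such pairs and satisfies
$$u(g(x),g(y))=e^{2\pi i\lambda_g(x,y)}u(x,y).$$
By uniqueness, $\lambda_{gh}(x,y)=\lambda_g(h(x),h(y))+\lambda_h(x,y)$.

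\begin{lemma}\label{l:link}
For every $g\in\PL(I^2)$, the function $\lambda_g$ is bounded.
\end{lemma}

\begin{proof}
Cover the plane by $m$ convex polygons, possibly unbounded, on which $g$ is affine. Given $x\neq y$, move $y$ away from $x$ along the line joining them until it is outside the square. The direction $u(x,y)$ does not change. Meanwhile $g(y)$ traces at most $m$ segments, and each subtends an angle less than $\pi$ at $g(x)$. So $\lambda_g$ changes by at most $m/2$.

Now move $x$ in the opposite direction in the same way. At the end $\lambda_g$ vanishes, so $|\lambda_g|\leq m$.
\end{proof}

We need two theorems of Le Calvez.
\begin{itemize}
\item An area and orientation preserving homeomorphism of the sphere, which is not the identity and has at least three fixed points, has periodic points of arbitrarily large period \cite{LC1}.
\item Let an orientation preserving homeomorphism of the plane have a periodic point $z$ of period $q\geq 2$. Then it has a fixed point $p$ such that the rotation number of $z$ in the annulus $\R^2\setminus\{p\}$ is non-zero in $\R/\Z$ \cite{LC2}.
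\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:vol} for $n=2$]
Let $f\in\PL(I^2,\vol)$ be non-trivial. Extend it by the identity to a sphere containing the square. The first theorem gives a periodic point $z\in I^2$ of period $q\geq 2$. Let $p$ be the fixed point given by the second theorem.

The integer $\ell=\lambda_{f^q}(z,p)$ is non-zero, because $\ell/q$ represents the rotation number of $z$ around $p$. The cocycle identity gives $\lambda_{f^{qk}}(z,p)=k\ell$.

In any finitely generated subgroup of $\PL(I^2)$ containing $f$, Lemma \ref{l:link} and the cocycle identity give $\sup|\lambda_g|\leq C|g|$. Hence $|f^{qk}|\geq k/C$, and $f$ is undistorted.
\end{proof}

\subsection{Dimension at least four}
A \textbf{PL volume form} on a compact PL $n$-manifold is a measure which, for some triangulation, is a positive multiple of the Lebesgue measure on each $n$-simplex. PL homeomorphisms carry such measures to measures of the same kind.

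The next lemma is a relative form of the PL Moser theorem of Henriques and Pak \cite{HP}. We include a proof.

\begin{lemma}\label{l:moser}
Let $\mu$ and $\nu$ be PL volume forms of the same total mass on a compact connected PL $n$-manifold $W$, where $n\geq 2$. There is a PL homeomorphism $h$ of $W$ which fixes $\partial W$ pointwise and satisfies $h_*\mu=\nu$.
\end{lemma}

\begin{proof}
Use one triangulation for both forms. Each form is then determined by the masses of the $n$-simplices. Since the dual graph is connected, we can pass from $\mu$ to $\nu$ by finitely many transfers of mass between adjacent simplices, keeping all masses positive. So assume that the forms differ only on two simplices $\sigma,\sigma'$ with a common facet $\tau$. Let the masses be $(a,b)$ for $\mu$ and $(a',b')$ for $\nu$, where $a+b=a'+b'$.

Realize $\tau$ in $\R^{n-1}$ with volume $n$. Let $\varphi$ be the cone function on $\tau$ which is $1$ at the barycenter and $0$ on $\partial\tau$. Then $(\sigma\cup\sigma',\mu)$ is simplicially isomorphic to the bipyramid
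$$\{(x,t) : x\in\tau,\ -b\varphi(x)\leq t\leq a\varphi(x)\}$$
with the Lebesgue measure. The same holds for $\nu$ with $(a',b')$.

The PL shear $(x,t)\mapsto(x,t+(a'-a)\varphi(x))$ preserves the Lebesgue measure and carries the first bipyramid onto the second. On the boundary it is the natural simplicial map. Transported to $\sigma\cup\sigma'$, it is the identity on all facets other than $\tau$, and we extend it by the identity.
\end{proof}

Let $S^1=\R/\Z$. Using concentric squares, fix a PL homeomorphism
$$e\colon S^1\times\R\to\R^2\setminus\{0\}$$
whose end $s\to-\infty$ is at the origin, and such that $e(-y,s)=Re(y,s)$ for a linear reflection $R$. For $n\geq 4$ define $N\subset\R^n$ as the set of points
$$(e(x,r),\,e(y,s),\,w),\qquad x,y\in S^1,\quad (r,s,w)\in J:=[-1,1]^{n-2}.$$
We identify $N$ with $T^2\times J$.

The next lemma is a PL version of the fact that squares of the two standard Dehn twists of an unknotted torus extend over the four-sphere \cite{Mon}.

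\begin{lemma}\label{l:anosov}
There is a compactly supported PL homeomorphism of $\R^n$ which preserves $N$ and acts on it as $A\times\mathrm{id}$, where
$$A=\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}=\begin{pmatrix}5&2\\2&1\end{pmatrix}.$$
\end{lemma}

\begin{proof}
By symmetry it suffices to extend the twist $(x,y)\mapsto(x,y+2x)$. Using $e$ on the first factor, regard
$$X=S^1\times\R\times\R^2\times\R^{n-4}$$
as an open subset of $\R^n$ containing $N$.

On $S^1\times e(S^1\times[-1,\infty))$ consider the map $(x,e(y,s))\mapsto(x,e(y+x,s))$. It preserves the meridians of the complementary solid torus in $S^1\times\R^2$. It therefore extends to a PL homeomorphism of $S^1\times\R^2$, by coning over two meridian discs and then over the two remaining balls. Taking the product with the identity in $r$ and $w$, we get a PL homeomorphism $\rho$ of $X$. It preserves $N$ and acts on it by $y\mapsto y+x$.

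The linear map $(r,\zeta,w)\mapsto(-r,R\zeta,w)$ of $\R\times\R^2\times\R^{n-4}$ has determinant $1$. By Lemma \ref{l:cutoff}, there is a compactly supported PL homeomorphism $\theta$ of $X$ which acts on $N$ by
$$(x,y,r,s,w)\mapsto(x,-y,-r,s,w).$$
On $N$ we have $\theta\rho^{-1}\theta^{-1}=\rho$. Thus the commutator $(\rho\theta\rho^{-1})\theta^{-1}$ restricts to $\rho^2$ on $N$. It has compact support in $X$, so it extends by the identity to $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vol} for $n\geq 4$]
Let $g$ be the homeomorphism from Lemma \ref{l:anosov}. Let $Q$ be a cube containing $N$ and the support of $g$ in its interior. Choose a PL volume form $\mu$ on $Q$ which is the product Lebesgue measure on $N=T^2\times J$.

The map $g$ preserves $\mu$ on $N$. The closure $W$ of $Q\setminus N$ is a connected $g$-invariant PL manifold. Apply Lemma \ref{l:moser} to $g_*\mu$ and $\mu$ on $W$, and compose $g$ with the resulting map. We may then assume that $g$ preserves $\mu$ everywhere, and $g$ is unchanged on $N$ and on $\partial Q$.

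Let $\psi$ be a non-zero PL function on $J$ which vanishes on $\partial J$. For $v\in\Z^2$ define
$$P_v(z,u)=(z+\psi(u)v,\,u),\qquad (z,u)\in T^2\times J,$$
and extend it by the identity to $Q$. These are $\mu$-preserving PL homeomorphisms, and
$$P_vP_{v'}=P_{v+v'},\qquad gP_vg^{-1}=P_{Av}.$$
The function $\psi$ takes all values in some interval, so $P_v\neq 1$ for $v\neq 0$. We obtain a homomorphism $\Z^2\rtimes_A\Z\to\PL(Q)$ which is injective on $\Z^2$.

Since $A$ is hyperbolic, $\Z^2\rtimes_A\Z$ is a cocompact lattice in the Lie group $\mathrm{Sol}$. In this lattice the element $kv$ has word length $O(\log k)$ for every $v\in\Z^2$. Hence $P_v$ is exponentially distorted in the group of $\mu$-preserving elements of $\PL(Q)$ whenever $v\neq0$.

Finally, Lemma \ref{l:moser} gives a PL homeomorphism of $Q$ carrying $\mu$ to a multiple of the Lebesgue measure. Conjugating by it and rescaling identifies this group with $\PL(I^n,\vol)$.
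\end{proof}

\begin{thebibliography}{Mon83}

\bibitem[BS85]{BS}
M.~G. Brin and C.~C. Squier.
\newblock Groups of piecewise linear homeomorphisms of the real line.
\newblock {\em Invent. Math.}, 79:485--498, 1985.

\bibitem[Bur91]{Bur}
M.~Burger.
\newblock Kazhdan constants for $\mathrm{SL}(3,\Z)$.
\newblock {\em J. Reine Angew. Math.}, 413:36--67, 1991.

\bibitem[CF06]{CF}
D.~Calegari and M.~H. Freedman.
\newblock Distortion in transformation groups. With an appendix by Y.~de Cornulier.
\newblock {\em Geom. Topol.}, 10:267--293, 2006.

\bibitem[CR15]{CR}
D.~Calegari and D.~Rolfsen.
\newblock Groups of PL homeomorphisms of cubes.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 24:1261--1292, 2015.

\bibitem[FH06]{FH}
J.~Franks and M.~Handel.
\newblock Distortion elements in group actions on surfaces.
\newblock {\em Duke Math. J.}, 131:441--468, 2006.

\bibitem[GG97]{GG}
J.-M. Gambaudo and \'E.~Ghys.
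\newblock Enlacements asymptotiques.
\newblock {\em Topology}, 36:1355--1379, 1997.

\bibitem[HP04]{HP}
A.~Henriques and I.~Pak.
\newblock Volume-preserving PL-maps between polyhedra.
\newblock Preprint, 2004.

\bibitem[Hur15]{Hur}
S.~Hurtado.
\newblock Continuity of discrete homomorphisms of diffeomorphism groups.
\newblock {\em Geom. Topol.}, 19:2117--2154, 2015.

\bibitem[LC06]{LC1}
P.~Le~Calvez.
\newblock Periodic orbits of Hamiltonian homeomorphisms of surfaces.
\newblock {\em Duke Math. J.}, 133:125--184, 2006.

\bibitem[LC08]{LC2}
P.~Le~Calvez.
\newblock Pourquoi les points p\'eriodiques des hom\'eomorphismes du plan tournent-ils autour de certains points fixes?
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 41:141--176, 2008.

\bibitem[Mon83]{Mon}
J.~M. Montesinos.
\newblock On twins in the four-sphere. I.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 34:171--199, 1983.

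\bibitem[Pol02]{Pol}
L.~Polterovich.
\newblock Growth of maps, distortion in groups and symplectic geometry.
\newblock {\em Invent. Math.}, 150:655--686, 2002.

\bibitem[RS72]{RS}
C.~P. Rourke and B.~J. Sanderson.
\newblock {\em Introduction to piecewise-linear topology}.
\newblock Springer-Verlag, 1972.

\bibitem[Tit72]{Tits}
J.~Tits.
\newblock Free subgroups in linear groups.
\newblock {\em J. Algebra}, 20:250--270, 1972.

\end{thebibliography}

\end{document}
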